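\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{Acute triangulations of convex surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that for every $N$ there is a convex polyhedron whose surface
cannot be triangulated by $N$ or fewer nonobtuse geodesic triangles.
This gives a negative answer to the question of Hangan, Itoh and
Zamfirescu whether a bounded number of acute triangles suffices for all
convex surfaces. We also show that the answer changes if any tolerance
is allowed: for $\epsilon>0$, every convex polyhedron has a geodesic
triangulation with $O(\epsilon^{-3})$ elements and all angles at most
$\pi/2+\epsilon$, however many vertices it has. Some polyhedra need
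$\Omega((\epsilon\log\frac1\epsilon)^{-1/2})$ elements.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

A {\bf convex surface} is the boundary of a convex body in
$\mathbb R^3$, with its intrinsic metric. The surface of a convex
polyhedron is flat except at finitely many {\bf cone points}. The
{\bf curvature} of a cone point is $2\pi$ minus the total angle there,
and the curvatures add up to $4\pi$. A {\bf geodesic} is a locally
shortest path. It may end at a cone point, but cannot pass through one.

A {\bf geodesic triangulation} is a decomposition of the surface into
finitely many triangles that meet edge to edge and have geodesic sides.
It is {\bf acute} if all its angles are $<\pi/2$ and {\bf nonobtuse} if
they are all $\le\pi/2$. The triangles may have cone points in their
interiors, so a polyhedron with many vertices need not require many
triangles. Many authors also ask that the triangulation be simplicial
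and that its edges be shortest paths. We ask for neither, so our lower
bounds hold under any of these conventions.

Burago and Zalgaller \cite{BZ60} proved that every polyhedral surface has
an acute triangulation; another proof is due to Saraf \cite{Saraf}. Colin
de Verdi\`ere and Marin \cite{CM} treated smooth surfaces. The number of
triangles in these constructions depends on the surface. For particular
surfaces it is known to be small: $24$ acute triangles suffice for the
cube \cite{HIZ}, and $12$ for the regular icosahedron \cite{IZ}. In 2000,
Hangan, Itoh and Zamfirescu \cite{HIZ} asked whether there is a number $N$
such that every compact convex surface has an acute triangulation with at
most $N$ triangles; see also the survey \cite{Survey}. As far as we know,
the question has remained open. We answer it by proving:

\begin{thm}\label{lower}
There is a constant $c>0$ with the following property. For every large $N$
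there is a convex polyhedron with $O(N^2\log N)$ vertices, on which every
geodesic triangulation with at most $N$ triangles has an angle greater
than
\[
 \frac\pi2+\frac{c}{N^2\log N}.
\]
\end{thm}

\begin{cor}
There is no uniform bound on the number of triangles needed for an acute,
or even a nonobtuse, triangulation of a convex surface. A convex
polyhedron with at most $n$ vertices may need $\Omega(\sqrt{n/\log n})$
triangles.
\end{cor}

The examples are not long and thin: their area is comparable to the square
of their diameter. The excess angle in Theorem \ref{lower} tends to zero
as $N$ grows, and this cannot be avoided:

\begin{thm}\label{upper}
Suppose $0<\epsilon\le1$. Every convex polyhedron has a geodesic
triangulation with $O(\epsilon^{-3})$ triangles and all angles
$\le\pi/2+\epsilon$. The implied constant is absolute.
\end{thm}

Let $N(\epsilon)$ be the smallest number of triangles that suffices in
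Theorem \ref{upper}. For small $\epsilon$ the two theorems give
\[
 c\,\bigl(\epsilon\log\tfrac1\epsilon\bigr)^{-1/2}
 \ \le\ N(\epsilon)\ \le\ C\epsilon^{-3}.
\]
We do not know the true exponent. The triangulations in Theorem
\ref{upper} need not be simplicial and their edges need not be shortest
paths, and we have not proved the upper bound with those requirements
added.

The isosceles pieces and propagation paths used for Theorem \ref{upper}
come from Bishop's polynomial bound for
nonobtuse triangulations of planar straight line graphs \cite{Bishop}.
Bishop cuts the plane into isosceles pieces and propagates vertices across
them. He measures how far a propagation path may be bent, and adds up this
allowance along a tube. A path of length $\ell$ crossing a piece of width
$W$ may be displaced by about $\epsilon\ell$ if angles up to
$\pi/2+\epsilon$ are permitted. If the angles must be nonobtuse, the
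allowance is only about $\ell^2/W$. In both cases a conical region that
spans arbitrarily many scales can eventually be left empty, and this is
why his bounds do not depend on the geometry.

On a convex surface the bending is not optional. Curvature $\omega$
inside a piece displaces the path by about $\omega\ell$. This is within
the linear allowance when $\omega<\epsilon$, which leads to Theorem
\ref{upper}. It exceeds the quadratic allowance as soon as
$W>\ell/\omega$, however small $\omega$ is. So a cone that carries a
little curvature at every scale has no region that can be left empty, and
such a cone is the example in Theorem \ref{lower}. The main work is to show that an
arbitrary triangulation with few elements must contain a long triangle to
which the estimate applies.

We also use three older devices: the method of inner parallels
\cite{Fiala,BZ88}, the cut locus of a point on a polyhedron \cite{AO}, and
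the grid by which Bern and Eppstein \cite{BE} triangulate polygons, here
in polar form.

In Section \ref{tubes} we prove the estimates for a single triangle, and
in Section \ref{example} we build the polyhedron. Sections \ref{find} and
\ref{close} prove Theorem \ref{lower}. Sections \ref{dissect} and
\ref{propagate} prove Theorem \ref{upper}.

\section{Geodesic triangles as tubes}\label{tubes}

We regard a triangle $T$, or any other geodesic polygon, as a closed disk
that has been cut out of the surface. Its intrinsic metric is $d_T$, and
$\omega(T)$ is the total curvature in its interior. By the Gauss--Bonnet
theorem, the angles of a polygon with $k$ corners add up to
$(k-2)\pi+\omega(T)$.

A shortest path in $T$ does not pass through interior cone points, or
through corners of angle $<\pi$. If it touches a side at an interior point
of both, then it runs along that side. We also use the first variation
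formula: when $z$ moves at unit speed along a geodesic, $d_T(x,z)$ changes
at the rate $-\cos\theta$. Here $\theta$ is the smallest angle between the
direction of motion and a shortest path from $z$ to $x$.

In this section all angles of $T$ are less than $\pi$. The first lemma
says that sides are almost shortest paths.

\begin{lemma}\label{side}
If $\omega(T)\le1$ and $x,y$ lie on the same side of $T$, then the part of
the side between them has length at most $2d_T(x,y)$.
\end{lemma}

\begin{proof}
Move $z$ along the side from $x$ to $y$. A shortest path from $z$ to $x$
either follows the side or bounds a bigon with it. The two angles of a
bigon add up to its curvature, which is at most $1$. So $d_T(x,z)$
increases at a rate of at least $\cos1>1/2$.
\end{proof}

Choose one side of $T$ as its {\bf base}. The {\bf depth} of $T$ is the
largest $d_T$-distance from a point of $T$ to the base. We think of $T$ as
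a tube that starts at the base. The next lemma adds up the bending along
this tube, and is the main estimate of the paper.

\begin{lemma}\label{tube}
Suppose the base of $T$ has length $w$ and the angles at its ends are
$\alpha$ and $\beta$. Let $\omega_s$ be the total curvature of the
interior cone points within distance $s\ge0$ of the base. If
\[
 \tau=\pi-\alpha-\beta+\omega_s>0,
\]
then the depth of $T$ is at most
\[
 s+\frac{w+s\max(\alpha+\beta-\pi,0)}{\tau}.
\]
\end{lemma}

\begin{proof}
Glue two copies of $T$ along the two sides other than the base. The result
is a disk $\Delta$ whose interior cone points all have positive curvature.
Its boundary has length $2w$ and two corners, with angles $2\alpha$ and
$2\beta$. Hence $\omega(\Delta)=2\alpha+2\beta$.

Let $\Delta_t$ be the set of points at distance more than $t$ from
$\partial\Delta$, and let $2\ell(t)$ be the length of its boundary. The
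complement of $\Delta_t$ is connected and contains $\partial\Delta$, so
every component of $\Delta_t$ is a disk. Its boundary consists of segments
and circular arcs that meet at convex corners. The combinatorial type of
these curves changes at finitely many values of $t$, and there $\ell$ can
only jump downwards.

At other values of $t$, a smooth arc shortens at a rate equal to its
turning. A corner with exterior angle $\theta$ shortens the curve at the
rate $2\tan(\theta/2)\ge\theta$. By Gauss--Bonnet, the total turning of
the boundary of each component is $2\pi$ minus the curvature inside it.
So as long as $\Delta_t$ is not empty,
\[
 -2\ell'(t)\ \ge\ 2\pi-\omega(\Delta_t)
 \ \ge\ 2\pi-2\alpha-2\beta+2\omega_t .
\]
Since $\ell(0^+)\le w$, it follows that
$\ell(s)\le w+s\max(\alpha+\beta-\pi,0)$. From then on $\ell'\le-\tau$,
and $\ell$ cannot become negative.
\end{proof}

As a first application, a vertex cannot be close to the opposite side
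unless it is close to another vertex.

\begin{lemma}\label{opposite}
Suppose $\omega(T)\le1$ and the angle at the vertex $a$ is at most
$\pi/2+1/10$. If $a$ is at distance $h$ from the opposite side, then one
of the sides at $a$ has length at most $6h$.
\end{lemma}

\begin{proof}
Take a shortest path from $a$ to the opposite side. If it ends at a
vertex, apply Lemma \ref{side}. Otherwise it meets that side at a right
angle and cuts $T$ into two triangles. One of them has angle at most
$\pi/4+1/20$ at $a$. Apply Lemma \ref{tube} to it, with the path as base
and $s=0$. We have $\tau>1/2$, so its third vertex is within $3h$ of $a$.
Now apply Lemma \ref{side}.
\end{proof}

\section{A polyhedron with no empty region}\label{example}

Fix a large integer $N$, and put
\[
 Q=N^3,\qquad m=10^6N,\qquad J=\lceil(2N+2)\log_2Q\rceil,\qquad
 \kappa=\frac1{100\,mJ}.
\]
Note that $1/\kappa$ is comparable to $N^2\log N$. The surface will be a
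cone with $J$ rings of $m$ cone points, each of curvature $\kappa$. Its
tip will be replaced by two large cone points. We build it in three
steps.

{\bf The rings.} Let $\rho_j=1000\cdot2^j$ and
$\varphi_j=\pi/(3m)-j\kappa$. Glue $m$ isosceles triangles, with legs
$\rho_0$ and apex angle $\varphi_0$, around their common apex. This gives
a piece of a cone of angle $\pi/3$, bounded by an $m$-gon $P_0$. For
$j=1,\dots,J$, attach to $P_{j-1}$ a layer of $m$ congruent isosceles
trapezoids along their shorter bases. The legs of each trapezoid have
length $\rho_j-\rho_{j-1}$ and diverge at the angle $\varphi_j$. The
longer bases form $P_j$.

Each vertex of $P_{j-1}$ now has curvature
$\varphi_{j-1}-\varphi_j=\kappa$. Each layer is part of a flat cone of
angle $m\varphi_j\in[\pi/3-1/100,\pi/3]$. The legs join up to form $m$
{\bf radial lines}, which cut the surface into $m$ strips.

{\bf The tip.} View the cone of angle $\pi/3$ as the plane modulo a
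rotation of order $6$. Remove the open regular hexagon of side $2$
centered at the apex. This leaves a hole bounded by a geodesic loop of
length $2$, with one corner $v_0$. Close the hole by folding the loop in
half at its midpoint $v_1$. The folded loop is a geodesic of length $1$
from $v_0$ to $v_1$, which we call the {\bf seam}. The total angles at
$v_0$ and $v_1$ are $4\pi/3$ and $\pi$.

{\bf The far end.} Continue the last layer outwards as a flat cone of
angle $m\varphi_J$. Cut this cone along a geodesic loop that lies well
beyond $P_J$, and glue two copies of the resulting disk along their
boundaries. The corner of the loop becomes a cone point $v_\infty$ of
curvature $2m\varphi_J=2\pi/3-1/50$.

Call the resulting sphere $X$. It has $2mJ+5=O(N^2\log N)$ cone points.
Five of them are {\bf large}, with curvature greater than $2$. The others
have curvature $\kappa$ each, and $1/50$ in total.

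Alexandrov's theorem \cite{Alex} says that a polyhedral sphere whose cone
points all have positive curvature is isometric to a convex polyhedron or
to a doubly covered convex polygon. In the second case there would be an
isometry, other than the identity, that fixes every cone point. Such an
isometry fixes the sides of $P_0$, since they are the unique shortest
paths between their ends. Two consecutive sides make different angles on
the inside and on the outside of $P_0$, so the isometry is the identity.
Thus $X$ is a convex polyhedron.

We work in one of the two copies. Define a radial coordinate $u$ there as
follows. On the radial lines it is arclength from the original apex, and
in each triangle or trapezoid it is constant on segments parallel to the
base. Replace the values below $3$ by $3$, so that $u$ is well defined at
the tip. Set $u=\rho_J$ on everything beyond $P_J$, including the other
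copy. Then $u$ is $2$-Lipschitz, and for $3<t\le\rho_J$ each strip has
width between $t/m$ and $1.05\,t/m$ at the level $u=t$.

\begin{lemma}\label{props}
The surface $X$ has the following properties.
\begin{enumerate}
\item For $j<J$, every point of $P_j$ is within $\rho_j/m$ of a cone
point.
\item A geodesic that starts inside $P_j$ and meets none of
$P_0,\dots,P_j$ has length at most $4\rho_j$.
\item A geodesic of length at most $100$ that starts in the ball
$B(v_0,1/5)$ can meet the seam only within its first $5$ units of length.
A geodesic contained in this ball has length at most $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The sides of $P_j$ have length at most $1.05\rho_j/m$, which gives (1).

Inside $P_0$, a geodesic lifts to a straight line in the plane until it
hits the hexagon. It then crosses the seam and continues along a line that
leaves the hexagon. The hexagon is convex, so this line never meets it
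again. Thus the geodesic consists of at most two straight pieces. This
proves (2) for geodesics inside $P_0$. It also proves (3), because the
hexagon has diameter $4$ and the ball lifts to the points within $1/5$ of
its corners.

The layer between $P_{i-1}$ and $P_i$ lies in a flat cone, within distance
$2\rho_i$ of the apex. A geodesic in this layer develops onto a segment in
a disk of radius $2\rho_i$. This proves the rest of (2).
\end{proof}

\section{Proof of Theorem \ref{lower}: finding a wide tube}\label{find}

Put $\epsilon=\kappa/4$. Suppose that $X$ has a geodesic triangulation
with at most $N$ triangles and all angles $\le\pi/2+\epsilon$. We will
reach a contradiction when $N$ is large.

By Gauss--Bonnet, each triangle has curvature at most
$\pi/2+3\epsilon<2$. So a large cone point cannot lie inside a triangle.
It cannot lie inside an edge either. Hence all five large cone points are
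vertices, and every triangle has curvature at most $1/50$. In particular,
the lemmas of Section \ref{tubes} apply to every triangle.

There are at most $3N/2$ edges. So one of the intervals $[Q^i,Q^{i+1})$,
$1\le i\le2N$, contains the length of no edge. Call this interval $[r,R)$,
so that $R=Qr$. An edge is {\bf short} if its length is less than $r$, and
{\bf long} otherwise. By Lemma \ref{side}, a side of a triangle is at most
twice the sum of the other two. So no triangle has exactly one long side.

Let $G$ be the component of $v_0$ in the graph of short edges (it may be
just the point $v_0$). Let $\rho$ be the maximum of $u$ on $G$. Then
\begin{equation}\label{rho}
 3\le\rho\le4Nr\le4NQ^{2N}.
\end{equation}
This is much smaller than $\rho_J\ge1000\,Q^{2N+2}$, so
$v_\infty\notin G$. Let $U$ be the component of $X\setminus G$ that
contains $v_\infty$. It contains the connected set $\{u>\rho\}$. Since $G$
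is connected and $X$ is a sphere, $\partial U$ is a connected subgraph of
$G$.

We want a lower bound for the size of $\partial U$. If the cone had an
ordinary tip, a single fan of long triangles could cover it, and
$\partial U$ would be a point. The next lemma shows that the second cone
point prevents this.

\begin{lemma}\label{nofan}
We cannot have both $\partial U\subset B(v_0,1/5)$ and $v_1\in U$.
\end{lemma}

\begin{proof}
Suppose both hold. Follow the seam from $v_0$ to $v_1$, and let $x_0$ be
its last point outside $U$. Then $x_0\in\partial U$. Say that a point is
{\bf anchored} if it lies on an edge, within length $5$ along that edge of
an endpoint that belongs to $\partial U$. The point $x_0$ is anchored,
because the edges of $\partial U$ have length at most $1$ by Lemma
\ref{props}(3).

The edges and vertices of the triangulation cut the rest of the seam into
finitely many arcs. Each arc lies in a closed triangle $T$ whose interior
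is contained in $U$. Suppose such an arc runs from an anchored point $x$
to a point $y$. We claim that $y$ is anchored and is not a vertex.

There is a vertex $a\in\partial U$ of $T$ with $d_T(a,x)\le5$, and hence
$d_T(a,y)\le6$. If $y$ were a vertex, then by Lemma \ref{side} it would be
joined to $a$ by an edge of length at most $12$. This edge is short, so we
would have $y\in G$, whereas $y\in U$.

If $y$ lies on a side at $a$, it is within length $12$ of $a$ along that
side. Otherwise $y$ lies on the opposite side, and Lemma \ref{opposite}
gives a side $ab$ of length at most $36$. This side is short, so $b$ lies
in $G$, and therefore in $\partial U$. Also $d_T(b,y)\le42$, so $y$ is
within length $84$ of $b$ along the opposite side. In both cases $y$ is
reached along an edge, within length $100$, from a point of $B(v_0,1/5)$.
Since $y$ is on the seam, Lemma \ref{props}(3) shows that this length is
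at most $5$. This proves the claim.

By induction, none of the arcs ends at a vertex. But the last one ends at
the vertex $v_1$.
\end{proof}

\begin{lemma}\label{diam}
The diameter of $\partial U$ is at least $\rho/100$.
\end{lemma}

\begin{proof}
There is a point $x\in\partial U$ with $u(x)=\rho$. Indeed, if $\rho>3$
then every point of $G$ at this level is a limit of points of
$\{u>\rho\}$, and if $\rho=3$ then any point of $\partial U$ will do.
Suppose that $\partial U$ lies in the closed ball $B$ of radius $\rho/100$
about $x$.

First suppose $\rho\ge10$. Then $u\ge0.98\rho>3$ on $B$. The strips there
have width at least $0.98\rho/m$, so $B$ misses one of the radial lines.
This line and the set $\{u=3\}$ connect $v_0$ to $\{u>\rho\}$ without
meeting $\partial U$. So $v_0\in U$, which is false.

Now suppose $\rho<10$. Then $B$ has radius less than $1/10$. A
neighborhood of $B$ is a piece of a plane, or of a cone of angle $\pi$ or
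$4\pi/3$, so $X\setminus B$ is connected. It contains $v_\infty$ and
misses $\partial U$, so it lies in $U$. Hence $v_0\in B$. It follows that
$\partial U\subset B(v_0,1/5)$ and $v_1\in U$, contrary to Lemma
\ref{nofan}.
\end{proof}

\begin{cor}\label{wide}
Some triangle $T$ has two long sides and a base that is contained in
$\{u\le\rho\}$ and has length $w$, where
\[
 w_0:=\frac{\rho}{200N}\le w<r .
\]
\end{cor}

\begin{proof}
The graph $\partial U$ is connected and has at most $3N/2$ edges, all of
them short. By Lemma \ref{diam}, one of them has length at least $w_0$.
Let $T$ be a triangle adjacent to this edge whose interior is in $U$. If
all the sides of $T$ were short, then $\partial T$ would lie in $G$ and
$U$ would be the interior of $T$. This is impossible, since $U$ contains
the vertex $v_\infty$. So $T$ has a long side, and hence two.
\end{proof}

\section{Proof of Theorem \ref{lower}: the tube closes too soon}
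\label{close}

Let $T$ be the triangle from Corollary \ref{wide}, and let $\alpha,\beta$
be the angles at its base. By Lemma \ref{side},
\begin{equation}\label{deep}
 \operatorname{depth}(T)\ge R/2-r\ge R/4 .
\end{equation}
Lemma \ref{tube} with $s=0$ now gives $\pi-\alpha-\beta\le4w/R\le4/Q$.
Both angles are at most $\pi/2+\epsilon$, so
\begin{equation}\label{perp}
 |\alpha-\pi/2|,\ |\beta-\pi/2|\ \le\ \epsilon+4/Q .
\end{equation}
Thus $T$ begins as a strip with almost parallel sides. We show that it is
too wide to pass between the cone points of a ring.

\begin{lemma}\label{catch}
The interior of $T$ contains a cone point within distance $s=10^4\rho$ of
the base.
\end{lemma}

\begin{proof}
Suppose it does not. Consider the planar trapezoid of height $s/2$ that
has a base of length $w$ and base angles $\alpha,\beta$. Since
$\epsilon+4/Q=O(N^{-2})$, it follows from \eqref{perp} that its legs stay
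within $w_0/4$ of the perpendiculars at the ends of the base. By
\eqref{rho}, the long sides of $T$ are longer than $s$. The part of $T$
within distance $s$ of the base is flat. So, starting from the base, we
can develop the whole trapezoid into $T$ by a local isometry that takes
its legs into the long sides.

The trapezoid contains a rectangle of width $w_0/2$ and height $s/2$,
centered on the perpendicular bisector of the base. Remove a length
$w_0/4$ from each end of the center line of this rectangle, and let
$\gamma$ be the image of what remains. Then $\gamma$ is a geodesic of
length more than $4000\rho$. It starts at a point where $u<2\rho$. Each of
its points is the center of an immersed flat disk of radius $w_0/4$, so
its distance from every cone point of $X$ is at least $w_0/4$.

Let $j$ be the first index with $\rho_j\ge2\rho$. Then
$\rho_j\le\max(1000,4\rho)\le400\rho$, and $j<J$ by \eqref{rho}. For
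$i\le j$ we have
\[
 \frac{\rho_i}m\le\frac{\rho}{2500N}<\frac{w_0}4 .
\]
By Lemma \ref{props}(1), $\gamma$ meets none of $P_0,\dots,P_j$. By Lemma
\ref{props}(2), its length is at most $1600\rho$. This is a contradiction.
\end{proof}

The cone point given by Lemma \ref{catch} has curvature
$\kappa=4\epsilon$. Since $\alpha+\beta\le\pi+2\epsilon$, we may apply
Lemma \ref{tube} with $\tau\ge\kappa/2$. Using \eqref{rho}, we get
\[
 \operatorname{depth}(T)\ \le\ s+\frac{w+2\epsilon s}{\kappa/2}
 \ =\ 2s+\frac{2w}\kappa\ \le\ CrN^2\log N
\]
for an absolute constant $C$. On the other hand, \eqref{deep} says that
the depth is at least $rN^3/4$. These bounds are incompatible for large
$N$. Since $\epsilon$ is comparable to $1/(N^2\log N)$, this proves
Theorem \ref{lower}.

\section{Proof of Theorem \ref{upper}: an isosceles dissection}
\label{dissect}

From now on $X$ is any convex polyhedron and $\delta=\epsilon/4$. We will
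cut $X$ into thin pieces that have a common apex and small curvature. In
the plane, a segment that crosses a thin isosceles triangle parallel to
its base is almost perpendicular to the legs. The following lemma shows
that curvature bends such a segment only slightly.

\begin{lemma}\label{iso}
Let $\Delta$ be a geodesic triangle with corners $p,x,y$, with angle
$\gamma\le1/2$ at $p$ and with curvature $\omega\le1/2$. Suppose the sides
$px$ and $py$ are shortest paths in $\Delta$, and $|px|\le|py|$. Then
\[
 \angle x\ge\pi/2-\gamma,\qquad\angle y\le\pi/2+\omega .
\]
In particular, if $|px|=|py|$ then both angles are within
$\max(\gamma,\omega)$ of $\pi/2$.
\end{lemma}

\begin{proof}
Suppose $\angle x<\pi/2-\gamma$. Let $z$ be an interior point of the side
$xy$, and take a shortest path from $z$ to $p$. If $\angle y\ge\pi$, this
path may begin by following the side towards $y$. Otherwise it cuts off a
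triangle $pxz$, whose angle at $z$ is at least
$\pi-\gamma-\angle x>\pi/2$ by Gauss--Bonnet. In either case the path
makes an angle less than $\pi/2$ with the direction towards $y$. So
$d_\Delta(p,z)$ strictly decreases as $z$ moves from $x$ to $y$,
contradicting $|px|\le|py|$. The second inequality follows from the first
and Gauss--Bonnet.
\end{proof}

Choose a point $p$, inside a face, that is joined to each cone point by a
unique shortest path. Almost every point has this property. We now write
$u$ for the distance from $p$. A {\bf ray} is a maximal shortest path that
starts at $p$. We use the following description of the rays; see
\cite{AO}. Their endpoints form a finite tree, the {\bf cut locus}, whose
leaves are the cone points. The rays sweep out the rest of $X$, and they
meet only at their endpoints. As the direction of a ray goes once around
the circle, its endpoint goes once around the tree, passing along each
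edge once on each side.

\begin{lemma}\label{regions}
There are $O(1/\delta)$ rays that cut $X$ into regions of two kinds:
\begin{enumerate}
\item bigons, with corners $p,q$;
\item quadrilaterals, with corners $p,q,p,q'$, in which an arc of the cut
locus runs from $q$ to $q'$.
\end{enumerate}
Each region has curvature at most $2\delta$, and each of its angles at $p$
is at most $\delta$.
\end{lemma}

\begin{proof}
Put a measure on the circle of directions at $p$. It is the angle measure,
together with an atom at the direction of each cone point, whose mass is
the curvature of that point. The total mass is $6\pi$. Choose a set
$\Theta$ of $O(1/\delta)$ directions such that each open interval between
consecutive ones has mass at most $\delta$.

Let $\Sigma$ be the smallest subtree of the cut locus that contains the
endpoints of the rays in $\Theta$. Let $A$ consist of these endpoints and
the branch points of $\Sigma$. Then $A$ has $O(1/\delta)$ points, and it
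divides $\Sigma$ into $O(1/\delta)$ arcs.

Consider one of these arcs, with ends $q$ and $q'$. The endpoint of a ray
passes along it twice. Each passage, from the moment it leaves one end
until it first reaches the other, is an interval of directions. (The
passage includes any branches that hang from that side of the arc.) The
interior of this interval misses $\Theta$, so it has mass at most
$\delta$. The rays of the two passages sweep out a quadrilateral as in
(2).

Draw the rays in $\Theta$ and the rays at the ends of all the passages.
Each remaining interval of directions begins and ends with rays to the
same point of $A$. Its interior also misses $\Theta$, and its rays sweep
out a bigon as in (1).
\end{proof}

\section{Proof of Theorem \ref{upper}: propagation}\label{propagate}

The endpoints of the rays must now be propagated across the regions.
Because all the regions have their apex at $p$, we can do this along the
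level sets of $u$, and the propagation paths close up by themselves. The
whole bending allowance is therefore available for the curvature.

Let the {\bf levels} be the numbers $u(q)$, $q\in A$, together with one
smaller positive number. There are $O(1/\delta)$ levels.

Consider a quadrilateral from Lemma \ref{regions}, with $u(q)\le u(q')$.
Follow its arc from $q$ to $q'$. For each level strictly between $u(q)$
and $u(q')$, mark the first point at which $u$ takes that value. Draw one
ray to each marked point from each side of the arc. This cuts the
quadrilateral into smaller ones of the same kind, and it creates no new
levels. We now have $O(\delta^{-2})$ regions. In each quadrilateral,
$u(q)$ and $u(q')$ are either equal or consecutive levels.

Place a vertex at $p$, and at each point of each drawn ray where $u$ is a
level. It remains to triangulate each region without adding vertices. We
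first cut it into {\bf isosceles triangles}, meaning triangles with two
sides of equal length along rays from $p$, and at most two other
triangles.

{\bf Bigons.} Join the last two vertices before $q$, one on each ray, by a
shortest path in the bigon. Both angles of the bigon are at most $2\delta$
by Gauss--Bonnet, so this path is a geodesic through the interior. It cuts
off an isosceles triangle. By Lemma \ref{iso}, it meets both rays at
angles within $2\delta$ of $\pi/2$. So the remaining triangle has all its
angles at most $\pi/2+2\delta$.

{\bf Quadrilaterals.} Join $q$ to $q'$ by a shortest path in the
quadrilateral. The path cannot pass through either corner at $p$, so it is
a geodesic through the interior. It cuts the quadrilateral into two
triangles, each with corners $p,q,q'$. If $u(q)=u(q')$, then both are
isosceles.

Otherwise, consider either one of them. By Lemma \ref{iso}, its angle at
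$q'$ is less than $\pi$. Let $q''$ be the vertex on the side $pq'$ with
$u(q'')=u(q)$. A shortest path in the triangle from $q$ to $q''$ is then a
geodesic through the interior, and it cuts off the isosceles triangle
$pqq''$. The remaining triangle $qq''q'$ has no further vertices on its
sides. Its angle at $q''$ is within $2\delta$ of $\pi/2$, by Lemma
\ref{iso}. By Gauss--Bonnet, its other two angles add up to at most
$\pi/2+4\delta$.

{\bf Isosceles triangles.} By Lemma \ref{iso}, all the angles of an
isosceles triangle are less than $\pi$. So the shortest path in it that
joins the two vertices at the next lower level is a geodesic through the
interior. This path cuts off a smaller isosceles triangle. Repeat the step
down to the lowest level. We obtain one triangle at $p$ and $O(1/\delta)$
quadrilaterals. By Lemma \ref{iso}, all their angles are at most
$\pi/2+2\delta$. Cut each quadrilateral along a shortest path in it
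between two opposite corners. This is again a geodesic through the
interior, and it increases no angle.

The triangles meet edge to edge, because neighboring regions use the same
vertices on their common ray. Every angle is at most
$\pi/2+4\delta=\pi/2+\epsilon$. Each of the $O(\delta^{-2})$ regions
contains $O(1/\delta)$ triangles, so there are $O(\epsilon^{-3})$ in all.
This proves Theorem \ref{upper}.

\begin{thebibliography}{99}

\bibitem{Alex} A.~D. Alexandrov, \emph{Convex Polyhedra}, Springer, 2005.

\bibitem{AO} B.~Aronov and J.~O'Rourke, Nonoverlap of the star unfolding,
\emph{Discrete Comput. Geom.} 8 (1992), 219--250.

\bibitem{BE} M.~Bern and D.~Eppstein, Polynomial-size nonobtuse
triangulation of polygons, \emph{Internat. J. Comput. Geom. Appl.} 2
(1992), 241--255.

\bibitem{Bishop} C.~J. Bishop, Nonobtuse triangulations of PSLGs,
\emph{Discrete Comput. Geom.} 56 (2016), 43--92; arXiv:2007.10041.

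\bibitem{BZ60} Yu.~D. Burago and V.~A. Zalgaller, Polyhedral embedding of
a net, \emph{Vestnik Leningrad. Univ.} 15 (1960), 66--80.

\bibitem{BZ88} Yu.~D. Burago and V.~A. Zalgaller, \emph{Geometric
Inequalities}, Springer, 1988.

\bibitem{CM} Y.~Colin de Verdi\`ere and A.~Marin, Triangulations presque
\'equilat\'erales des surfaces, \emph{J. Differential Geom.} 32 (1990),
199--207.

\bibitem{Fiala} F.~Fiala, Le probl\`eme des isop\'erim\`etres sur les
surfaces ouvertes \`a courbure positive, \emph{Comment. Math. Helv.} 13
(1941), 293--346.

\bibitem{HIZ} T.~Hangan, J.~Itoh and T.~Zamfirescu, Acute triangulations,
\emph{Bull. Math. Soc. Sci. Math. Roumanie} 43 (2000), 279--285.

\bibitem{IZ} J.~Itoh and T.~Zamfirescu, Acute triangulations of the
regular icosahedral surface, \emph{Discrete Comput. Geom.} 31 (2004),
197--206.

\bibitem{Saraf} S.~Saraf, Acute and nonobtuse triangulations of polyhedral
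surfaces, \emph{European J. Combin.} 30 (2009), 833--840.

\bibitem{Survey} C.~T. Zamfirescu, Survey of two-dimensional acute
triangulations, \emph{Discrete Math.} 313 (2013), 35--49.

\end{thebibliography}

\end{document}
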